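\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{mytheorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}
\newcommand{\eps}{\epsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{The Optimal Balance of Minimum Spanning Trees\\ and Shortest-Path Trees in the Plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given points in the plane, a root, and a small $\eps>0$, we construct a spanning tree that stretches each distance from the root by at most $1+\eps$ and weighs at most $\bigl(\frac{2\pi}{2\pi+1}+o(1)\bigr)/\eps$ times as much as a minimum spanning tree. The constant $\frac{2\pi}{2\pi+1}\approx0.863$ is optimal: it matches the lower bound given by points on a circle. The constant for general graphs is $2$, and the best previously known for the plane was about $0.987$.

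For Euclidean spaces of arbitrary dimension, we improve the upper bound on the constant from $5/3$ to $3/2$, and the lower bound from $4/3$ to $128/95$.
\end{abstract}

\section{Introduction}

A network joining a set of sites to a root should be cheap to build, and it should give each site a short route to the root. A minimum spanning tree is best for the first purpose and a shortest-path tree for the second. Khuller, Raghavachari and Young \cite{KRY} measured how well one tree can serve both, using {\em light approximate shortest-path trees} (LASTs), also called shallow-light trees.

Let $P\subset\R^d$ be a set of $n$ points, one of which is the {\em root}. We place the root at the origin. Any two points may be joined by an edge, whose weight is its Euclidean length. We write $w(T)$ for the weight of a tree $T$. Throughout, $M$ is a minimum spanning tree of $P$ and $L=w(M)$.

\begin{definition}
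A spanning tree $T$ of $P$ is an {\em $(\alpha,\beta)$-LAST} if it satisfies:
\begin{itemize}
\item (Distance) The path in $T$ from the root to each point $p$ has length at most $\alpha|p|$.
\item (Weight) $w(T)\le\beta L$.
\end{itemize}
\end{definition}

The main theorem of \cite{KRY} is that every weighted graph has a $(1+\eps,1+2/\eps)$-LAST. For general graphs this cannot be improved, and that paper ends by asking whether points in the plane allow a better trade-off. Le, Solomon, Than, T\'oth and Zhang \cite{LSTTZ} recently showed that they do. They reduced the coefficient of $1/\eps$ to about $0.987$ and left its exact value open. Our main result determines it. All constants hidden in $O(\cdot)$ are absolute.

\begin{mytheorem}[Sections \ref{algSec} and \ref{countSec}]\label{mainThm}
For $0<\eps\le1$, every rooted set of points in the plane has a $(1+\eps,\beta)$-LAST with
\[
\beta=\frac{2\pi}{2\pi+1}\cdot\frac1\eps+O(\eps^{-6/7}).
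\]
Such a tree can be found in $O(n^2\log n)$ time. In $O(n\log n)$ time, a randomized algorithm finds a tree that always meets the distance requirement and meets the weight requirement in expectation.
\end{mytheorem}

Running times count arithmetic operations and evaluations of elementary functions. An example of Elkin and Solomon shows that the leading constant is optimal:

\begin{mytheorem}[\cite{ES}; Section \ref{optSec}]\label{optThm}
For $0<\eps\le1$, there is a rooted set of points in the plane for which every $(1+\eps,\beta)$-LAST has $\beta\ge\frac{2\pi}{2\pi+1}\cdot\frac1\eps-O(1)$.
\end{mytheorem}

When the dimension is unrestricted, the best constant was known to lie between $4/3$ and $5/3$ \cite{LSTTZ}. We do not determine it, but we improve both bounds:

\begin{mytheorem}[Section \ref{highSec}]\label{highThm}
For $0<\eps\le1$ and every $d$, every rooted set of points in $\R^d$ has a $\bigl(1+\eps,\frac{3}{2\eps}+O(\eps^{-1/2})\bigr)$-LAST. It can be found in $O(dn^2)$ time.
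\end{mytheorem}

\begin{mytheorem}[Section \ref{highSec}]\label{lowThm}
Let $0<\eps\le1/2$ and $\beta<\frac{128}{95}\cdot\frac{1}{\eps+\eps^2}$. In some dimension there is a rooted set of points with no $(1+\eps,\beta)$-LAST.
\end{mytheorem}

\section{Related Work}

Shallow-light trees were introduced by Awerbuch, Baratz and Peleg \cite{ABP} for communication networks and developed by Cong et al.\ \cite{CKRSW} for circuit layout. These constructions, and that of \cite{KRY}, walk around the minimum spanning tree and add a shortest path whenever the walk has become too long. It was suggested in \cite{KRY} that a shorter walk might always exist in the plane. Fekete et al.\ \cite{FKKRY} showed that it does not.

The closest work is that of Le et al.\ \cite{LSTTZ}, whose planar constant is $2\pi/\sqrt{4\pi^2+1}$. They divide the plane into cones and annuli, choose an anchor in each region, and join anchors that are not too close in radius. They also route points through a sparse net. Our algorithm uses these devices too, together with a randomly shifted grid as in \cite{Arora}. What is new is the choice of the points that receive long edges, and the inequality that counts them (Lemma \ref{countLemma}). Its proof bounds the length of a tree by placing forces along it. This method goes back to Maxwell's formula \cite{GP} and is a discrete form of paired calibration \cite{LM}.

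Theorem \ref{highThm} rests on a lower bound for the length of a tree through well-separated points (Lemma \ref{packLemma}). Its proof is a continuous version of a dual solution to the bidirected cut relaxation \cite{Wong}. When all separations are equal, bounds of this type follow from bounds on the Steiner ratio, for which see \cite{Du} and the recent preprint \cite{SR}. We claim no priority for that case.

If the tree itself may use Steiner points, the optimal $\beta$ drops to $\Theta(\eps^{-1/2})$ \cite{Sol,FKT}. Our trees use only the given points.

\section{The Algorithm}\label{algSec}

The algorithm starts from a LAST whose stretch is much smaller than required, and then replaces its edges at the root by a cheaper tree. Most neighbors of the root are attached to nearby points called hubs. Each hub receives one long, nearly radial edge.

On a circle, the hubs are paid for by the angle through which $M$ turns. In general we show that they are paid for by this angle together with the length that $M$ spends on anything other than radial progress. The two quantities are weighted using the constant
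\[
\mu=\frac1{2\pi}.
\]

\subsection{Portals.}\label{portalSec}

We use the following result of \cite{KRY}. Given $\gamma>0$, a minimum spanning tree and a shortest-path tree, one can find in linear time a $(1+\gamma,1+2/\gamma)$-LAST consisting of edges of those two trees.

Apply it with $\gamma\le1$ to $M$ and the star centered at the root. Call the result $T_0$, and call the neighbors of the root in $T_0$ {\em portals}. Then
\begin{equation}\label{portalSum}
\sum_{p\text{ a portal}}|p|\le 3L/\gamma .
\end{equation}

\begin{lemma}\label{portalLemma}
Let $T_1$ be a tree on the root and the portals, in which each portal $p$ is at distance at most $A|p|$ from the root, where $A\ge1$. Replacing the edges of $T_0$ at the root by $T_1$ gives a spanning tree of weight at most $L+w(T_1)$ that meets the distance requirement with $\alpha=A(1+\gamma)$.
\end{lemma}
\begin{proof}
The edges retained from $T_0$ belong to $M$. In each path from the root, only the first edge is replaced, and by a path at most $A$ times as long.
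\end{proof}

\subsection{Hubs.}

For $z\ge0$ let $g(z)=\sqrt{1+2z}-1$. This function is increasing and concave with $g(0)=0$, so it is subadditive. Also $g(z)\le z$. Write $x(p)$ and $y(p)$ for the coordinates of a point $p$, and call $y(p)$ its {\em height}.

\begin{definition}
Points $p,q\in\R^2$ are {\em separated} if $|x(p)-x(q)|\ge1+g(|y(p)-y(q)|)$. A set is separated if every two of its points are.
\end{definition}

The next lemma explains the definition. In suitably scaled logarithmic polar coordinates, if two points are not separated, then the outer one can be reached through the inner one.

\begin{lemma}\label{polarLemma}
Let $0<|u|\le|p|$, let $\phi$ be the angle between $u$ and $p$, and let $\zeta>0$. If $\phi^2\le\zeta^2+2\zeta\ln(|p|/|u|)$, then $|u|+|p-u|\le(1+\zeta)|p|$.
\end{lemma}
\begin{proof}
Let $D=|p|-|u|$. Since $|u|\ln(|p|/|u|)\le D$,
\[
|p-u|^2\le D^2+|u||p|\phi^2\le D^2+\zeta^2|p|^2+2\zeta|p|D=(D+\zeta|p|)^2.\qedhere
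\]
\end{proof}

We may assume $\eps\le4^{-7}$, since otherwise Theorem \ref{mainThm} follows from \cite{KRY}. Set
\[
\delta=\eps^{1/7},\qquad \gamma=\delta\eps=\delta^8,\qquad \tau=\delta^2,\qquad
\eta=\frac{2\pi}{\lceil2\pi/\delta^6\rceil}.
\]
Thus $\delta^6/2\le\eta\le\delta^6$. Define $\eps'$ by $(1+\gamma)^2(1+\eps')=1+\eps$, so that $(1-3\delta)\eps\le\eps'\le\eps$.

Choose $\xi$ uniformly from $[0,1)$. The rays from the root at angles $(j+\xi)\eta$, for integers $j$, divide the plane into {\em sectors}. The circles of radii $e^{(j+\xi)\tau}$ divide the sectors into {\em cells}. We ignore the finitely many values of $\xi$ for which a portal lies on a cell boundary or an edge of $M$ lies along a ray.

A cell is {\em occupied} if it contains a portal. For an occupied cell $C$, let $r_C$ be its inner radius, and let its {\em anchor} be a portal of least norm in $C$. A portal $p\in C$ is {\em low} if $|p|<r_Ce^{\delta^4}$. Let $C^-$ be the nearest occupied cell inward from $C$ in the same sector. Put $\Delta_C=r_C-r_{C^-}$, or $\Delta_C=r_C$ if there is no such cell. On each cell we use the coordinates
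\[
\Phi(p)=\frac1{\eps'}\,(\arg p,\ \ln|p|).
\]
The algorithm is given in Figure \ref{algFig}.

\begin{figure}[htb]
\centering
\fbox{\parbox{0.92\textwidth}{
{\sc Planar-Last}$(P,\eps)$
\begin{enumerate}
\item Compute $M$, $T_0$, the portals and the occupied cells.
\item Join every anchor and every low portal to the root.
\item In each occupied cell $C$, scan the other portals $p$ in order of increasing norm.
\begin{enumerate}
\item If $\Phi(p)$ is not separated from $\Phi(u)$ for some hub $u$ of $C$, join $p$ to $u$.
\item Otherwise make $p$ a {\em hub} of $C$. Join it to the anchor of $C^-$, or to the root if $C^-$ does not exist.
\end{enumerate}
\item Let $T_1$ consist of the edges chosen in steps 2 and 3. Return the tree $T$ obtained from $T_0$ by replacing its edges at the root by $T_1$.
\end{enumerate}}}
\caption{Algorithm to compute a LAST in the plane.}\label{algFig}
\end{figure}

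\subsection{Analysis of the algorithm.}

\begin{lemma}\label{distLemma}
The distance in $T$ from the root to each point $p$ is at most $(1+\eps)|p|$.
\end{lemma}
\begin{proof}
Suppose a hub $u$ is joined to an anchor $a$. As $u$ is not low, $\ln(|u|/|a|)\ge\delta^4$. The angle $\phi$ between them satisfies $\phi^2\le\delta^{12}=\gamma\delta^4$. By Lemma \ref{polarLemma} with $\zeta=\gamma$, the hub is within distance $(1+\gamma)|u|$ of the root in $T_1$.

If $p$ is joined to a hub $u$ in step 3(a), then Lemma \ref{polarLemma} applies with $\zeta=\eps'$ and gives $|u|+|p-u|\le(1+\eps')|p|$. So Lemma \ref{portalLemma} applies with $A=(1+\gamma)(1+\eps')$.
\end{proof}

The weight bound depends on the following lemma, proved in Section \ref{countSec}. The trees in it are finite and are drawn in the plane with rectifiable curves as edges.

\begin{lemma}\label{countLemma}
Let $Q$ be a separated set of $k$ points in a vertical strip of width $W$. Suppose $Q$ lies in a union of $c$ trees of total length $\ell$, and the projection of this union on the $y$-axis has measure $Y$. Then
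\[
(1+\mu)k\le\ell-Y+\mu W+6c .
\]
\end{lemma}

\begin{lemma}\label{weightLemma}
The expected weight of $T$ is at most $\bigl(\frac1{1+\mu}+O(\delta)\bigr)L/\eps$.
\end{lemma}
\begin{proof}
Regard $M$ as a union of segments and the cells as closed sets. For an occupied cell $C$, let $k_C$ be its number of hubs. Let $L_C$ be the length of $M\cap C$, let $c_C$ be its number of components, and let $Y_C\le L_C$ be the measure of $\{|p|:p\in M\cap C\}$. Sums over $C$ run over the occupied cells.

Let $X$ be the sum of $|p|$ over the points $p$ at which $M$ meets a ray or circle of the grid. An element of $M$ of length $ds$ at radius $r$ changes both $\arg p$ and $\ln|p|$ by at most $ds/r$. Hence
\[
\mathbb E X\le L/\eta+L/\tau\le4\delta L/\eps .
\]
Each component of $M\cap C$ meets the boundary of $C$, because $M$ is connected and contains the root. A point lies in at most four cells, so
\begin{equation}\label{crossSum}
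\sum_C c_Cr_C\le4X .
\end{equation}

We first bound $\sum_C k_C\Delta_C$. The images under $\Phi$ of the hubs of $C$ form a separated set in a strip of width $\eta/\eps'$. The image of $M\cap C$ has length at most $L_C/(\eps'r_C)$. Its projection on the $y$-axis has measure at least $e^{-\tau}Y_C/(\eps'r_C)\ge(Y_C-\tau L_C)/(\eps'r_C)$. Apply Lemma \ref{countLemma}, multiply by $\eps'\Delta_C$, and use $\Delta_C\le r_C$:
\begin{equation}\label{cellIneq}
(1+\mu)\eps'k_C\Delta_C\le(L_C-Y_C)+\tau L_C+\mu\eta\Delta_C+6\eps c_Cr_C .
\end{equation}

Let $R=\max_{p\in P}|p|$. The tree $M$ attains every norm in $[0,R]$. The norms that it attains outside the occupied cells have measure at most $L-\sum_CL_C$. Therefore
\[
\sum_C(L_C-Y_C)\le L-R .
\]
In each of the $2\pi/\eta$ sectors, the numbers $\Delta_C$ sum to at most $R$. Therefore
\[
\sum_C\mu\eta\Delta_C\le2\pi\mu R=R .
\]
When we sum (\ref{cellIneq}) over $C$, the two terms in $R$ cancel, leaving
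\[
(1+\mu)\eps'\sum_Ck_C\Delta_C\le(1+\tau)L+24\eps X .
\]
So the expectation of $\sum_Ck_C\Delta_C$ is at most $\bigl(\frac1{1+\mu}+O(\delta)\bigr)L/\eps$.

Everything else is of lower order. The edge chosen for $p$ in step 3(a) has length at most $(\tau+\eta)|p|\le2\tau|p|$, and the edge chosen in step 3(b) has length at most $\Delta_C+2\tau|p|$. By (\ref{portalSum}), the terms $2\tau|p|$ sum to at most $6\delta L/\eps$. Each portal is low with probability $\delta^4/\tau=\delta^2$, so the edges of low portals have expected weight at most $3\delta L/\eps$. By (\ref{crossSum}), the edges of anchors weigh at most $\sum_Ce^\tau r_C\le12X$. Finally, Lemma \ref{portalLemma} adds $L\le\delta L/\eps$.
\end{proof}

Since $\frac1{1+\mu}=\frac{2\pi}{2\pi+1}$ and $\delta/\eps=\eps^{-6/7}$, these are the bounds claimed in Theorem \ref{mainThm}.

The tree $M$ can be computed in $O(n\log n)$ time \cite{PS}. In step 3, keep the hubs of $C$ in a search tree ordered by angle. By the subadditivity of $g$, a point separated from its two neighbors in this order is separated from all the hubs. So the algorithm runs in $O(n\log n)$ time.

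As $\xi$ varies, the output changes only when a portal changes cell or starts or stops being low. This happens at $O(n)$ values. Trying one $\xi$ in each of the resulting intervals gives a tree whose weight is at most the expectation. This establishes Theorem \ref{mainThm}, given Lemma \ref{countLemma}.

\section{Counting Separated Points}\label{countSec}

This section proves Lemma \ref{countLemma}. Separated points satisfy $|p-q|\ge1+|y(p)-y(q)|$. So a {\em path} through $k$ of them has length at least $k-1$ plus the height that it gains. A {\em tree} can be shorter, because it can branch. We show that the saving is small compared with the extra width that differences in height force on a separated set.

\subsection{Width and height.}

Fix a separated set $Q$ of $k\ge1$ points. (The case $k=0$ is trivial, as $\ell\ge Y$.) The {\em width} of a set is the difference between its largest and smallest $x$-coordinates. Suppose $Q'\subseteq Q$ has $m$ points. Adding the separation inequalities of consecutive points from left to right, and using subadditivity, gives
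\begin{equation}\label{widthIneq}
\operatorname{width}(Q')\ge m-1+g(|y(p)-y(q)|)\qquad\text{for all }p,q\in Q'.
\end{equation}

Let $y_1\le\dots\le y_k$ be the heights of the points of $Q$. Let $F$ be a continuous function that is constant outside $[y_1,y_k]$ and increases linearly by $g(y_{i+1}-y_i)$ on each $[y_i,y_{i+1}]$. Then $0\le F'\le1$. Write $F(p)$ for $F(y(p))$. For $p,q\in Q$ and $z=y(q)-y(p)$, the subadditivity of $g$ and the bound $F'\le1$ give
\begin{equation}\label{FIneq}
F(q)-F(p)\ge g(z^+)-z^- ,
\end{equation}
where $z^+=\max(z,0)$ and $z^-=\max(-z,0)$.

Give each pair $p,q\in Q$ the weight $g(|y(p)-y(q)|)$. The path through $Q$ in order of height is a minimum spanning tree for these weights, because $g$ is increasing. The path from left to right weighs at most $W-(k-1)$, by separation. Hence
\begin{equation}\label{totalF}
\int F'\le W-k+1 .
\end{equation}
Define $h(p)=y(p)-\mu F(p)$. This is a nondecreasing, $1$-Lipschitz function of the height.

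\begin{lemma}\label{treeLemma}
Let $H$ be a tree containing $k_H$ points of $Q$, and let $s,t$ be any points of $H$. Then
\[
w(H)\ge k_H+h(t)-h(s)-5 .
\]
\end{lemma}

\begin{proof}[Proof of Lemma \ref{countLemma}]
Apply Lemma \ref{treeLemma} to each of the $c$ trees, with $s$ its lowest point and $t$ its highest. Then $h(t)-h(s)$ is the integral of the nonnegative function $1-\mu F'$ over the projection of that tree. By (\ref{totalF}), these integrals sum to at least $Y-\mu(W-k+1)$. So $\ell\ge k+Y-\mu(W-k+1)-5c$, which implies the lemma.
\end{proof}

It remains to prove Lemma \ref{treeLemma}.

\subsection{Branches.}

Call the path from $s$ to $t$ the {\em spine}, and call the points of $Q$ in $H$ {\em marked}. Move each marked point on the spine to a new leaf, attached by an edge of length zero. The rest of $H$ then consists of {\em branches}: subtrees that meet the spine in a single unmarked point, their {\em foot}.

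Delete every branch whose length is at least its number of marked points. The inequality for the smaller tree implies the inequality for $H$. If no branch remains, it holds because $h$ is $1$-Lipschitz. Otherwise let $B_1,\dots,B_N$ be the remaining branches in order from $s$ to $t$, with ties broken arbitrarily. Branch $B_i$ has foot $q_i$ and $m_i\ge1$ marked points, and
\[
w(B_i)<m_i .
\]
Let $a_i$ and $b_i$ be its leftmost and rightmost marked points, and let $I_i=[x(a_i),x(b_i)]$.

\begin{lemma}\label{branchFacts}
The branches have the following properties.
\begin{enumerate}
\item[(a)] The intervals $I_i$ are pairwise disjoint.
\item[(b)] $x(b_i)-x(a_i)\ge m_i-1+\mu|F(a_i)-F(b_i)|$.
\item[(c)] Each marked point of $B_i$ differs in height from $q_i$ by less than $9/2$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) If $I_i$ contained the $x$-coordinate of a marked point of another branch, then (\ref{widthIneq}) would give $w(B_i)\ge|I_i|\ge m_i$.

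(b) Suppose two marked points of $B_i$ differ in height by $z$. By (\ref{widthIneq}) we have $g(z)<1$, so $z<3/2$. In this range $g(z)\ge2z/3\ge\mu z$. Now use (\ref{widthIneq}) for $a_i$ and $b_i$, together with $F'\le1$.

(c) Some marked point $p$ of $B_i$ has $|x(p)-x(q_i)|<1$, since otherwise $B_i$ would have width at least $m_i$. Let the path from $q_i$ to $p$ have length $l$ and width $l_x$. The rest of $B_i$ has length at least $m_i-1-l_x$, so $l<l_x+1$. The path covers its projection on the $x$-axis twice, except between $x(q_i)$ and $x(p)$, so $l\ge2l_x-1$. Hence $l_x<2$ and $l<3$. The other marked points are within $3/2$ of $p$ in height, as shown in (b).
\end{proof}

\subsection{Forces.}

For $1\le j<N$, {\em step} $j$ leads from $B_j$ to $B_{j+1}$. It is {\em rightward} if $I_{j+1}$ lies to the right of $I_j$, and {\em leftward} otherwise. Add a dummy step $0$ into $B_1$ and a dummy step $N$ out of $B_N$, both rightward.

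Each branch has an {\em entry} $p_i$ and an {\em exit} $p_i'$. The entry is $a_i$ if step $i-1$ is rightward, and $b_i$ otherwise. The exit is $b_i$ if step $i$ is rightward, and $a_i$ otherwise. For $1\le j<N$ write
\[
p_{j+1}-p_j'=(\pm\rho_j,\,z_j),\qquad\rho_j>0,
\]
where the sign is $+$ for a rightward step and $-$ for a leftward step.

Each step will be given an angle $\phi_j\in[0,\pi/2]$, with $\phi_0=\phi_N=\pi/2$. With the same sign convention, its {\em force} is
\[
f_j=(\pm\cos\phi_j,\ \sin\phi_j-1).
\]
Thus $f_0=f_N=0$, and $f_j+(0,1)$ is always a unit vector. The {\em penalty} of branch $B_i$ is
\[
\lambda_i=(|f_{i-1}-f_i|-1)^+\le1 .
\]

\begin{lemma}\label{forceLemma}
For any choice of angles and every $i$,
\[
w(B_i)\ge\ip{f_{i-1}}{p_i-q_i}-\ip{f_i}{p_i'-q_i}+x(b_i)-x(a_i)-\lambda_i .
\]
\end{lemma}
\begin{proof}
Write $a,b,q$ for $a_i,b_i,q_i$. Let $o$ be the point common to the three paths in $B_i$ between these points. The path from $a$ to $b$ has length at least $m_i-1$, so the path from $q$ to $o$ has length less than $1$. For any vectors $f_a,f_b$ of norm at most $1$, it follows that
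\begin{align*}
\ip{f_a}{a-q}+\ip{f_b}{b-q}
&=\ip{f_a}{a-o}+\ip{f_b}{b-o}+\ip{f_a+f_b}{o-q}\\
&\le w(B_i)+(|f_a+f_b|-1)^+ .
\end{align*}
By reflection we may assume that step $i-1$ is rightward. Let $e=(1,0)$.

If step $i$ is rightward, take $f_a=f_{i-1}-e$ and $f_b=e-f_i$. Both have norm at most $1$, since $(1-\cos\phi)^2+(1-\sin\phi)^2\le1$ for $\phi\in[0,\pi/2]$.

If step $i$ is leftward, take $f_a=f_{i-1}-f_i-e$ and $f_b=e$. Put $\phi=\phi_{i-1}$ and $\phi'=\phi_i$. Then
\[
|f_{i-1}-f_i|^2=4\cos^2\tfrac{\phi+\phi'}2\le4\cos\tfrac{\phi+\phi'}2\cos\tfrac{\phi-\phi'}2=2\ip{f_{i-1}-f_i}{e},
\]
so $|f_a|\le1$.

In both cases $f_a+f_b=f_{i-1}-f_i$, and the inequality above becomes the claim.
\end{proof}

\subsection{Choosing the angles.}

For $1\le j<N$, the {\em gain} of step $j$ is
\[
G_j=\ip{f_j}{p_{j+1}-p_j'}=\rho_j\cos\phi_j-z_j(1-\sin\phi_j).
\]

\begin{lemma}\label{angleLemma}
The angles can be chosen so that
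\[
\sum_{j=1}^{N-1}G_j-\sum_{i=2}^{N-1}\lambda_i\ \ge\ N-1-\mu\sum_{j=1}^{N-1}\bigl(g(z_j^+)-z_j^-\bigr).
\]
\end{lemma}
\begin{proof}
Let $g_j=g(z_j^+)$. Define $\theta_j\in[0,\pi/2)$ by
\[
\sin\theta_j=\frac{z_j^+}{1+z_j^+},\qquad\cos\theta_j=\frac{1+g_j}{1+z_j^+},
\]
and let $S_j=\sin(\theta_j/2)$. Substituting $z_j^+=g_j+g_j^2/2$ gives
\begin{equation}\label{SFormula}
S_j^2=\frac{g_j^2}{2g_j^2+4g_j+4}.
\end{equation}
Since $2g_j+4/g_j\ge4\sqrt2$ for $g_j>0$, and $12\pi<16(1+\sqrt2)$, it follows that
\begin{equation}\label{SIneq}
\frac34S_j^2\le\frac{3g_j}{16(1+\sqrt2)}\le\frac{\mu g_j}2 .
\end{equation}

Call $i$ a {\em turn} if $1<i<N$ and steps $i-1$ and $i$ have opposite directions. Then $I_{i-1}$ and $I_{i+1}$ lie on the same side of $I_i$, so one of the two steps passes over the interval at the far end of the other. Call that step {\em long} at the turn, and call the other {\em short}. Let $\sigma_j\in\{0,1,2\}$ be the number of turns at which step $j$ is long. The branches passed over on this account are $B_{j-1}$ and $B_{j+2}$, which are distinct. So (\ref{widthIneq}) gives
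\[
\rho_j\ge1+\sigma_j+g(|z_j|).
\]

For a turn $i$ with long step $j$, put $\psi_i=S_j/2<1/2$. Define $\phi_j$ to be the maximum of $\theta_j$ and the numbers $\psi_i$, over the turns $i$ at which step $j$ is short. Call step $j$ {\em raised} if $\phi_j>\theta_j$. A raised step has $\sigma_j\le1$ and $\phi_j<1/2$. Put $\kappa_j=\phi_j^2$ if step $j$ is raised, and $\kappa_j=0$ otherwise. Each turn has only one short step, so
\begin{equation}\label{kappaSum}
\sum_j\kappa_j\le\sum_{i\text{ a turn}}\psi_i^2 .
\end{equation}

{\em Gains.} We claim that
\begin{equation}\label{gainIneq}
G_j\ge1+\sigma_j\cos\theta_j-\kappa_j+\mu z_j^- .
\end{equation}
Drop the subscript $j$. If $z<0$, then $\theta=0$ and $\phi<1/2$, so
\[
G\ge(1+\sigma)\cos\phi+|z|/2\ge1+\sigma-\kappa+\mu|z| .
\]
If $z\ge0$, then $1+g(z)=(1+z)\cos\theta$ and $z=(1+z)\sin\theta$, so
\[
G\ge1-(1+z)\bigl(1-\cos(\phi-\theta)\bigr)+\sigma\cos\phi .
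\]
This is (\ref{gainIneq}) if the step is not raised. If it is raised, then $\theta<\phi<1$, and
\[
(\phi-\theta)^2\le\phi^2-\phi\theta\le\phi^2(1-\sin\theta)=\phi^2/(1+z).
\]
So the term subtracted is at most $\phi^2/2$. Also $\sigma\cos\phi\ge\sigma\cos\theta-\phi^2/2$. This proves (\ref{gainIneq}).

{\em Penalties at turns.} Let $i$ be a turn with long step $j$. The long step has angle at least $\theta_j$, and the short step has angle at least $\psi_i$. The cosine is decreasing and concave on $[0,\pi/2]$, so
\[
|f_{i-1}-f_i|\le2\cos\frac{\theta_j+\psi_i}2\le2\sqrt{1-S_j^2}-\psi_iS_j\le2-\frac32S_j^2 .
\]
As $S_j^2<1/2$, we get $\lambda_i\le1-\frac32S_j^2$. With $\cos\theta_j=1-2S_j^2$ and (\ref{SIneq}), this gives
\begin{equation}\label{turnIneq}
\lambda_i+\psi_i^2-\cos\theta_j\le\frac34S_j^2\le\frac{\mu g_j}2 .
\end{equation}

{\em Other penalties.} Suppose $1<i<N$, that $i$ is not a turn, and that $\lambda_i>0$. Then $|f_{i-1}-f_i|=2\sin(|\phi_{i-1}-\phi_i|/2)>1$. So one of the two steps, say $j$, has angle greater than $\pi/3$. This step is not raised, and hence $\lambda_i\le2S_j-1$. If $S_j\le2/3$, then $2S_j-1\le\frac34S_j^2$ and (\ref{SIneq}) applies. If $S_j>2/3$, then (\ref{SFormula}) gives $g_j>16$, so $\mu g_j/2>1$. In either case
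\begin{equation}\label{straightIneq}
\lambda_i\le\mu g_j/2 .
\end{equation}

Now sum (\ref{gainIneq}) over $j$, subtract the penalties, and use (\ref{kappaSum}). The terms $\sigma_j\cos\theta_j$ supply one term $\cos\theta_j$ for each turn at which step $j$ is long. By (\ref{turnIneq}) and (\ref{straightIneq}), each branch then causes a net loss of at most $\mu g_j/2$, where $j$ is one of its two steps. A step has two ends, so the total loss is at most $\mu\sum_jg_j$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{treeLemma}]
Choose the angles by Lemma \ref{angleLemma}. Since $f_j+(0,1)$ is a unit vector, the spine between $q_j$ and $q_{j+1}$ has length at least
\[
y(q_{j+1})-y(q_j)+\ip{f_j}{q_{j+1}-q_j}.
\]
Add these bounds to those of Lemma \ref{forceLemma}. The inner products involving $f_j$ combine to give $G_j$. Let $\ell'$ be the total length of the branches and of the spine between $q_1$ and $q_N$. Using Lemma \ref{branchFacts}(b), we obtain
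\[
\ell'\ge y(q_N)-y(q_1)+\sum_{i=1}^N\bigl(m_i-1+\mu F(p_i)-\mu F(p_i')\bigr)+\sum_{j=1}^{N-1}G_j-\sum_{i=1}^N\lambda_i .
\]
By Lemma \ref{angleLemma}, inequality (\ref{FIneq}), and $\lambda_1,\lambda_N\le1$, the last two sums together are at least
\[
N-3+\mu\sum_{j=1}^{N-1}\bigl(F(p_j')-F(p_{j+1})\bigr).
\]
The terms in $F$ telescope, and Lemma \ref{branchFacts}(c) gives
\[
\ell'\ge y(q_N)-y(q_1)+k_H-3+\mu\bigl(F(p_1)-F(p_N')\bigr)\ge h(q_N)-h(q_1)+k_H-3-9\mu .
\]
The two remaining parts of the spine have lengths at least $h(q_1)-h(s)$ and $h(t)-h(q_N)$. Since $9\mu<2$, the lemma follows.
\end{proof}

\section{Optimality of the Algorithm}\label{optSec}

For completeness we recall the example of Elkin and Solomon \cite{ES}.

\begin{proof}[Proof of Theorem \ref{optThm}]
Place $k$ points evenly on the unit circle about the root, where $k$ is the largest integer with $2\sin(\pi/k)>\eps$. Then $k=2\pi/\eps-O(1)$. A path that reaches one of these points through another is longer than $1+\eps$. So the only tree meeting the distance requirement is the star, which has weight $k$. On the other hand, $L\le2\pi+1$.
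\end{proof}

\section{Finding LASTs in Higher Dimensions}\label{highSec}

\subsection{The upper bound.}

In higher dimensions we choose hubs by distance alone. The next lemma replaces Lemma \ref{countLemma}.

\begin{lemma}\label{packLemma}
Let $H$ be a tree in $\R^d$ with straight edges, whose vertices include the origin and $p_1,\dots,p_k$. Suppose that $0<\rho_i\le|p_i|$, and that $|p_i-p_j|\ge\max(\rho_i,\rho_j)$ for $i\ne j$. Then $w(H)\ge\frac23\sum_i\rho_i$.
\end{lemma}
\begin{proof}
Define
\[
\omega(s)=\begin{cases}1&0\le s\le1/2,\\ 4s\sqrt{1/2-s^2}&1/2\le s\le1/\sqrt2,\\ 0&s\ge1/\sqrt2,\end{cases}
\qquad
\Psi_i(v)=\rho_i\int_{|v-p_i|/\rho_i}^\infty\omega(s)\,ds .
\]
Then $\Psi_i(0)=0$ and $\Psi_i(p_i)=(\frac12+\frac16)\rho_i=\frac23\rho_i$. Integrate $\nabla\Psi_i$ along the path in $H$ from the origin to $p_i$, and sum over $i$. All paths that use an edge traverse it in the same direction. So it suffices to show that, at any point $v$ other than the $p_i$, the sum of any subset of the gradients has norm at most $1$.

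Let $r_i=|p_i-v|$. We may discard the indices with $r_i\ge\rho_i/\sqrt2$, whose gradients vanish. For the others put
\[
u_i=\frac{p_i-v}{r_i},\qquad
c_i=\min\Bigl\{1,\ \sqrt{\rho_i^2/(2r_i^2)-1}\Bigr\},\qquad
\omega_i=\omega(r_i/\rho_i)=\frac{2c_i}{1+c_i^2}.
\]
Then $\nabla\Psi_i(v)=\omega_iu_i$. For $i\ne j$ we have $|p_i-p_j|^2\ge(\rho_i^2+\rho_j^2)/2$, and so
\[
2r_ir_j\ip{u_i}{u_j}=r_i^2+r_j^2-|p_i-p_j|^2\le-c_i^2r_i^2-c_j^2r_j^2\le-2c_ic_jr_ir_j .
\]
Thus $\ip{u_i}{u_j}\le-c_ic_j$. With $Z=\sum_i\omega_ic_i$, and all sums taken over the chosen subset,
\[
\Bigl|\sum_i\omega_iu_i\Bigr|^2\le\sum_i\omega_i^2(1+c_i^2)-Z^2=2Z-Z^2\le1.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{highThm}]
We may assume $\eps\le1/16$, since otherwise the bound of \cite{KRY} suffices. Compute the portals of Section \ref{portalSec} with $\gamma=\eps^{3/2}$. Define $\eps'$ by $(1+\gamma)(1+\eps')=1+\eps$, so that $(1-2\sqrt\eps)\eps\le\eps'\le\eps$.

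Scan the portals $p$ in order of increasing norm. If some hub $u$ has $|p-u|\le\eps'|p|$, join $p$ to $u$. Otherwise make $p$ a hub and join it to the root. Every portal $p$ is then within distance $(1+\eps')|p|$ of the root, so Lemma \ref{portalLemma} gives the distance requirement.

The hubs $u$, with radii $\eps'|u|$, satisfy the hypotheses of Lemma \ref{packLemma} in the tree $M$. So their edges weigh at most $3L/(2\eps')$. By (\ref{portalSum}), the edges of the other portals weigh at most $3\eps L/\gamma$. The total weight is at most
\[
\Bigl(1+\frac3{2\eps'}+\frac3{\sqrt\eps}\Bigr)L=\Bigl(\frac3{2\eps}+O(\eps^{-1/2})\Bigr)L .
\]
Computing $M$ and scanning the portals take $O(dn^2)$ time.
\end{proof}

\subsection{The lower bound.}

We join the vertices of a regular simplex by a two-level tree. Its inner vertices are placed just far enough from the root that no short route can pass through them.

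\begin{proof}[Proof of Theorem \ref{lowThm}]
Let $e_0,e_1,\dots,e_{8N}$ be orthonormal, and let $z=35/128$. Divide the points $t_i=e_i/\sqrt2$, for $1\le i\le8N$, into $N$ groups of eight. For each group $J$ let $s_J=ze_0+\frac1{16}\sum_{i\in J}t_i$, and let $o=ze_0$. Then $|s_J-o|=1/8$, and for $i\in J$,
\[
|s_J-t_i|^2=\frac{29}{64}+z^2=\Bigl(\frac{93}{128}\Bigr)^2=(1-z)^2 .
\]
The point $o$ and the other points $s_{J'}$ are farther from $t_i$ than $s_J$ is. Distinct points $t_i$ are at distance $1$. So every point $v\ne t_i$ of this configuration satisfies
\begin{equation}\label{noHelp}
\ip{v}{e_0}+|v-t_i|\ge1 .
\end{equation}
Joining each $t_i$ to its $s_J$, and each $s_J$ to $o$, gives a tree of length $N\bigl(8\cdot\frac{93}{128}+\frac18\bigr)=8N\cdot\frac{95}{128}$.

Let $\kappa=\eps+\eps^2$. Let $P$ consist of the root and the image of the configuration under $v\mapsto e_0+\kappa v$. The image of $t_i$ has norm between $1$ and $1+\kappa^2/4$. By (\ref{noHelp}), any path to it from the root other than the direct edge has length at least $1+\kappa$. For $\eps\le1/2$ this exceeds $(1+\eps)(1+\kappa^2/4)$.

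So every tree meeting the distance requirement contains all $8N$ direct edges and weighs at least $8N$. On the other hand, $L\le2+8N\kappa\cdot\frac{95}{128}$. The ratio of these two bounds tends to $128/(95\kappa)$ as $N$ grows.
\end{proof}

\section{Conclusions}

As the stretch tends to $1$, points on a circle are asymptotically the worst case in the plane, and the optimal trade-off is $\beta\sim\frac{2\pi}{2\pi+1}\cdot\frac1\eps$. The following questions remain open.

\begin{itemize}
\item What is the optimal $\beta$ in the plane for a fixed stretch? Our results determine only the leading term as $\eps\to0$. In particular, can the error term in Theorem \ref{mainThm} be reduced to $O(1)$?

\item What is the optimal constant when the dimension is unrestricted? It lies between $128/95\approx1.347$ and $3/2$. The trees of Chung and Gilbert \cite{CG} for the regular simplex show that the constant $2/3$ in Lemma \ref{packLemma} cannot be raised beyond $0.67$. A substantially better upper bound would therefore need a different choice of hubs.

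\item What is the optimal constant in $\R^3$? It is at least $1$ \cite{LSTTZ}, so it differs from the planar constant.
\end{itemize}

\end{document}
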